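\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large \textbf{A short proof of Mokhov's theorem \\ on commuting operators \\
of arbitrary genus and arbitrary rank}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

In this note we give a direct proof of Mokhov's theorem [1], which provides a commuting
pair of ordinary differential operators with polynomial coefficients for every genus
$g>0$ and every rank $r>1$. The proof consists of one identity for the square of a
second-order operator and one three-term recurrence. It uses only linear algebra and the
elementary theory of linear differential equations, and it gives the second operator of
the pair by an explicit formula.

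Fix integers $g\ge 1$, $r\ge 1$ and complex numbers $a\ne 0$, $b$. Write $D=d/dx$, and let
$T_k$ be the Chebyshev polynomials, $T_k(\cos t)=\cos kt$. Mokhov's first operator is
\be
L=H^2-ar^2g(g+1)\,T_r(D),\qquad H=aT_r(D)-x^2D^2-3xD+x^2+b. \label{L}
\ee
To write down the second one, put $c=b+1$ and, for $k\in\mathbb{Z}$,
$$
\lambda_k=ck^2r^2-\tfrac14k^4r^4,\qquad
\gamma_k=ar^2(2k-1)\bigl(g(g+1)-k(k-1)\bigr).
$$
The numbers $\gamma_1,\ldots,\gamma_g$ are nonzero, and $\gamma_{g+1}=0$. Starting from
$q_{g+1}=0$ and $q_g=\prod_{j=1}^g\bigl(-\gamma_j/(4j)\bigr)$, define polynomials
$q_{g-1}(\lambda),\ldots,q_0(\lambda)$ by
\be
\gamma_kq_{k-1}+4k(\lambda-\lambda_k)\,q_k+\gamma_{k+1}q_{k+1}=0,
\qquad k=g,g-1,\ldots,1. \label{rec}
\ee
Then $\deg q_k=g-k$, and $q_0$ is monic. The second operator is
\be
M=H\,q_0(L)+\sum_{k=1}^g\bigl(3S_kH-HS_k-2k^2r^2S_k\bigr)\,q_k(L),
\qquad S_k=T_{kr}(D). \label{M}
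\ee
Its coefficients are evidently polynomials in $x$. We shall prove that $[L,M]=0$ and
$M^2=F(L)$, where $F$ is a monic polynomial of degree $2g+1$. The remaining assertions of
the theorem, which is stated in full after its proof, follow quickly from these two.

We first recall the earlier work. Burchnall and Chaundy [4] showed that two commuting
operators satisfy a polynomial relation. The curve defined by this relation is the {\it
spectral curve}, and the dimension of the space of common eigenfunctions over its generic
point is the {\it rank} of the pair. Dixmier [5] found pairs of genus 1 and ranks 2 and 3
in the Weyl algebra $W_1=\mathbb{C}[x][D]$. Krichever [6] classified the pairs of higher
rank in general position by means of vector Baker--Akhiezer functions. The method of
deformation of the Tyurin parameters then led to all pairs of genus 1 and rank 2
(Krichever and Novikov, see [7]) and rank 3 (Mokhov [8]). The first examples of rank 2 and
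arbitrary genus are due to Mironov [2], [3]. Mokhov deduced from them examples of all ranks
divisible by 2 or 3 in [9], and of all ranks in [1].

The proof in [1] applies a change of variable and an automorphism of $W_1$ to Mironov's
pair with the potential $\cosh x$. The existence of that pair is the difficult part. In
[3] Mironov solves a fifth-order equation for an auxiliary polynomial $Q$ by a recurrence
in powers of the potential. His passage from $Q$ to a commuting operator, developed in [2],
goes through the Baker--Akhiezer function and the equations for the Tyurin parameters.
Oganesyan [10] later gave a proof of Mironov's results on self-adjoint operators of rank 2
that avoids this theory, with slightly weaker conclusions. (We rely here on the abstract of
[10] and have not consulted its full text.)

We assume none of these results, but we borrow several ideas. The substitution (\ref{rho})
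is Mokhov's. The polynomial $Q$ and the expressions $\Phi$ and $\cE(Q)$ below are
Mironov's. So, in essence, is the operator $B$: the equation $B\psi=\mu\psi$ is his
second-order equation for the common eigenfunctions, and (\ref{key}) is an explicit form of
the fact that its operator is a right divisor of $\cL-\lambda$. Replacing a spectral
parameter by the operator itself, as in (\ref{M}), is a standard device of finite-gap
theory, and as far as we recall Oganesyan uses it too. The simplification comes from
regarding (\ref{key}) as a formula for $B^2$. An operator commutes with its own square, so
this one formula gives both the commutativity and the hyperelliptic relation, for all
values of the parameters, and the commutator $[L,M]$ never has to be expanded. In addition,
the equation for $Q$ has only three terms in the Fourier basis.

\medskip

Let us begin the proof with the identity. Let $V$, $W$, $Q$ be analytic functions of $t$,
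let $\lambda$ be a constant, and write $\partial=d/dt$. Put
$$
\cL=(\partial^2+V)^2+W,\qquad B=Q\partial^2-Q'\partial+u,\qquad u=VQ+\tfrac12Q''.
$$
Thus $\cL-\lambda=\partial^4+2V\partial^2+2V'\partial+U$, where $U=V''+V^2+W-\lambda$.
We claim that
\be
B^2=Q^2(\cL-\lambda)+\Phi,\qquad \Phi=Qu''-Q'u'+u^2-UQ^2, \label{key}
\ee
and that $\Phi'=Q\,\cE(Q)$, where
\be
\cE(Q)=\tfrac12Q^{(5)}+2VQ'''+3V'Q''+(V''+2\lambda-2W)Q'-W'Q. \label{E}
\ee
Indeed,
\begin{align*}
(B\psi)'&=Q\psi'''+(u-Q'')\psi'+u'\psi,\\
(B\psi)''&=Q\psi^{(4)}+Q'\psi'''+(u-Q'')\psi''+(2u'-Q''')\psi'+u''\psi .
\end{align*}
So in $B^2\psi$ the coefficients of $\psi^{(4)}$, $\psi'''$ and $\psi$ are $Q^2$, $0$ and
$Qu''-Q'u'+u^2$. Since $2u-Q''=2VQ$, the coefficients of $\psi''$ and $\psi'$ are
$$
Q(2u-Q'')=2VQ^2,\qquad Q(2u-Q'')'-Q'(2u-Q'')=2V'Q^2 .
$$
This is (\ref{key}). The same relation $2u-Q''=2VQ$ gives
$$
\Phi'=Q\,(u'''+2Vu'-2UQ'-U'Q),
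$$
and on inserting $u$ and $U$ the bracket becomes (\ref{E}).

\medskip

Let us now make $\Phi$ constant for the potentials
\be
V=a\cos rt+c,\qquad W=-ar^2g(g+1)\cos rt. \label{VW}
\ee
Put $e_k=e^{ikrt}$, so that $\cos rt=(e_1+e_{-1})/2$. Substituting $e_k$ in (\ref{E}) and
using $2k^3\pm3k^2+k=(2k\pm1)k(k\pm1)$, we get
$$
\cE(e_k)=\frac{ir}{2}\bigl(\gamma_ke_{k-1}+4k(\lambda-\lambda_k)e_k
+\gamma_{k+1}e_{k+1}\bigr).
$$
Set $q_k=0$ for $k>g$ and $q_{-k}=q_k$, and take
\be
Q=\sum_{k\in\mathbb{Z}}q_k(\lambda)e_k=q_0(\lambda)+2\sum_{k=1}^gq_k(\lambda)\cos krt .
\label{Q}
\ee
The coefficient of $e_k$ in $\cE(Q)$ is $ir/2$ times the left-hand side of (\ref{rec}). It
vanishes for $1\le k\le g$ by construction, and for $k>g$ because $\gamma_{g+1}=0$. It is
an odd function of $k$, because $\gamma_{1-k}=-\gamma_k$, so it vanishes for $k\le0$ as
well. Hence $\cE(Q)=0$, and $\Phi=F(\lambda)$ does not depend on $t$. Now $Q$ is monic of
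degree $g$ in $\lambda$, and $\Phi-\lambda Q^2$ is a quadratic form in $Q$ and its
derivatives whose coefficients do not involve $\lambda$. Therefore $F$ is a monic
polynomial of degree $2g+1$.

\medskip

Let us return to the operators (\ref{L}) and (\ref{M}). The automorphism of $W_1$ given by
\be
D\mapsto z,\qquad x\mapsto-\frac{d}{dz}, \label{rho}
\ee
followed by the change of variable $z=\cos t$, $0<t<\pi$, is an injective homomorphism
$\rho$ from $W_1$ to the differential operators in $t$. It takes $S_k$ to $\cos krt$, and it
takes $x^2(1-D^2)-3xD$ to
$$
\frac{d^2}{dz^2}\circ(1-z^2)+3\frac{d}{dz}\circ z
=(1-z^2)\frac{d^2}{dz^2}-z\frac{d}{dz}+1=\partial^2+1 .
$$
So $\rho(H)=\cH:=\partial^2+V$ and $\rho(L)=\cL$, with the potentials (\ref{VW}). Since
$\cH\circ Q-Q\cH=2Q'\partial+Q''$, we can write
$$
B=\tfrac32\,Q\cH-\tfrac12\,\cH\circ Q+Q''.
$$
Insert (\ref{Q}) here and compare with (\ref{M}): {\it on the space $\ker(\cL-\lambda)$ the
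operator $\rho(M)$ acts as $B$.}

By (\ref{key}), the operator $Q^2(\cL-\lambda)=B^2-F(\lambda)$ commutes with $B$. The
function $Q$ is analytic in $t$ and is not identically zero, since $q_g\ne0$. Hence the
kernel of this operator is $\ker(\cL-\lambda)$. Thus $B$ maps $\ker(\cL-\lambda)$ to itself,
and $B^2=F(\lambda)$ on this space. It follows that $\rho([L,M])$ and $\rho(M^2-F(L))$
annihilate $\ker(\cL-\lambda)$ for every $\lambda\in\mathbb{C}$. Eigenfunctions with
distinct eigenvalues are linearly independent, while a nonzero differential operator has a
finite-dimensional kernel. So both operators are zero, and as $\rho$ is injective,
\be
[L,M]=0,\qquad M^2=F(L). \label{main}
\ee

\medskip

It remains to read off the orders, the rank and the form of the coefficients. The operator
$H$ has order $n=\max(r,2)$. Its leading coefficient is $2^{r-1}a$ for $r\ge3$, $2a-x^2$ for
$r=2$, and $-x^2$ for $r=1$. The $k$th summand in (\ref{M}) has order at most
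$kr+n+2n(g-k)\le2gn$. Therefore
\be
\operatorname{ord}(L-H^2)\le n,\qquad \operatorname{ord}(M-HL^g)\le2gn, \label{ord}
\ee
and $L$ and $M$ have orders $2n$ and $m=(2g+1)n$. Suppose that $r>3$ and $a=2^{1-r}$. As
$T_r$ has no term of degree $r-1$, the operator $H$ is then in the {\it standard canonical
form}: its two highest coefficients are $1$ and $0$. By (\ref{ord}), the same holds for $L$
and $M$.

To find the rank, choose a point $x_0$ where the leading coefficient of $L$ does not vanish.
Identify the solutions of $L\psi=\lambda\psi$ near $x_0$ with their initial data in
$\mathbb{C}^{2n}$. The equation expresses all higher derivatives at $x_0$ through these
data, polynomially in $\lambda$. So by (\ref{main}), $M$ acts on the solutions by a
polynomial matrix $A(\lambda)$ whose square is the scalar $F(\lambda)$. Since $\deg F$ is
odd, $\mu^2-F(\lambda)$ is irreducible over $\mathbb{C}(\lambda)$. Hence the spectral curve
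is $\mu^2=F(\lambda)$, and the characteristic polynomial of $A(\lambda)$ is
$(\mu^2-F(\lambda))^n$. When $F(\lambda)\ne0$, the matrix $A(\lambda)$ is diagonalizable,
and so both its eigenspaces have dimension $n$. The rank is therefore $n$.

Finally, write $M=\sum v_iD^i$. If $r\ge3$, then $v_m$ is a nonzero constant. For $i<m$ the
coefficient of $D^{m+i}$ in $M^2$ is $2v_mv_i$ plus a differential polynomial in
$v_{i+1},\ldots,v_m$. By (\ref{main}) and descending induction, each $v_i$ is a differential
polynomial in the coefficients of $L$. If $r\le2$, this is true because the $v_i$ are
polynomials in $x$ and the third derivative of the leading coefficient of $L$ is $24x$.

We have proved the theorem of [1], together with a formula for the second operator.

\medskip

{\bf Theorem.} {\it Let $g\ge1$, $r>1$, $a\ne0$, and let $b$ be arbitrary. The operators
$L$ and $M$ given by {\rm(\ref{L})} and {\rm(\ref{M})} have polynomial coefficients and
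orders $2r$ and $(2g+1)r$. They commute, and
$$
M^2=F(L)=L^{2g+1}+a_{2g}L^{2g}+\ldots+a_1L+a_0
$$
with constant $a_i$. The pair has rank $r$ and genus $g$. Each coefficient of $M$ is a
differential polynomial in the coefficients of $L$. If $r>3$ and $a=2^{1-r}$, both
operators are in the standard canonical form. For $r=1$ the same formulae give a commuting
pair of rank $2$ and genus $g$.}

\medskip

The genus here is the arithmetic genus of the curve $\mu^2=F(\lambda)$, completed by a
smooth point at infinity. It has to be understood in this way in [1] too, since the curve
is singular for some $a$ and $b$ (see Example 1). Mironov and Zheglov [11] expected the
curve to be nonsingular for generic parameters, and noted that this can be checked for
small $g$. The recurrence (\ref{rec}) settles this for all $g$. We know of no earlier
proof, so we include one, although the theorem does not depend on it.

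\medskip

{\bf Proposition.} {\it For every $g$ and $r$, the spectral curve is nonsingular for all
$(a,b)$ outside a proper algebraic subset of $\mathbb{C}^2$.}

\medskip

{\it Proof.} Write $q_k=p_k\prod_{j=1}^k\bigl(-\gamma_j/(4j)\bigr)$. Then $p_g=1$, and
(\ref{rec}) becomes
$$
p_{k-1}=(\lambda-\lambda_k)p_k-\frac{\gamma_{k+1}^2}{16k(k+1)}\,p_{k+1},
\qquad p_{g+1}=0 .
$$
So the $q_k$ and $F$ are real polynomials in $\lambda$, $a$, $c$. At $a=0$ we have
$Q=q_0=\prod_{k=1}^g(\lambda-\lambda_k)$ and $F=\lambda q_0^2$. The discriminant of $F$ is a
polynomial in $a$ and $c$, so it suffices to find one pair $(a,c)$ for which $F$ has simple
roots.

Fix a real $c>g^2r^2/2$. Then $0<\lambda_1<\ldots<\lambda_g$, and we can choose
$$
0<\sigma_0<\lambda_1<\sigma_1<\ldots<\lambda_g<\sigma_g .
$$
For small real $a\ne0$ all $F(\sigma_j)$ are positive, and $q_0$ has real roots $\nu_k$ that
tend to $\lambda_k$ as $a\to0$. Fix $k$, put $\lambda=\nu_k$, and let $N=\max_j|q_j|$, which
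is positive since $q_g\ne0$. We have $q_0=0$, and (\ref{rec}) gives $q_j=O(a)N$ for
$1\le j\le g$, $j\ne k$. Hence $|q_k|=N$ for small $a$, and $Q/(2q_k)\to\cos krt$
coefficientwise. As $\Phi$ is quadratic in $Q$, the ratio $F(\nu_k)/(2q_k)^2$ tends to the
value of $\Phi$ for $V=c$, $W=0$, $\lambda=\lambda_k$, $Q=\cos krt$. At a zero of $\cos krt$
this value is
$$
-Q'u'=-k^2r^2\bigl(c-\tfrac12k^2r^2\bigr)<0 .
$$
Thus for small $a$ the sign of $F$ alternates along the $2g+2$ points
$-\infty,\sigma_0,\nu_1,\sigma_1,\ldots,\nu_g,\sigma_g$, and $F$ has $2g+1$ distinct roots.
\hfill$\square$

\medskip

{\bf Examples.}

1) Genus 1, rank $r$. Here $q_1=-ar^2/2$ and $q_0=\lambda-\lambda_1$, so that
$$
M=H^3-\tfrac32ar^2(HS_1+S_1H)-\lambda_1H+ar^4S_1,
$$
$$
F(\lambda)=\lambda(\lambda-\lambda_1)^2-a^2r^4\bigl(\lambda-\tfrac14r^4\bigr).
$$
For $c=r^2/2$ and $a=ir^2/8$ we get $F=(\lambda-r^4/4)(\lambda-r^4/8)^2$, and the curve has
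a node.

2) Genus 2, rank $r$. The operator $M$ is given by (\ref{M}) with
$$
q_2=\tfrac94a^2r^4,\qquad q_1=-\tfrac32ar^2(\lambda-\lambda_2),\qquad
q_0=(\lambda-\lambda_1)(\lambda-\lambda_2)-\tfrac92a^2r^4 .
$$
For $r=1$ and $c=0$, evaluating $\Phi$ at $t=\pi/2$ gives
\begin{align*}
F(\lambda)={}&\lambda^5+\tfrac{17}{2}\lambda^4+\bigl(\tfrac{321}{16}-21a^2\bigr)\lambda^3
+\tfrac14(34-531a^2)\lambda^2\\
&+(1-189a^2+108a^4)\lambda+24a^2+513a^4,
\end{align*}
which agrees with the curve computed in [3].

\smallskip

\begin{center}
\bf {References}
\end{center}

\smallskip

[1] O.I. Mokhov. Commuting ordinary differential operators of arbitrary genus and arbitrary
rank with polynomial coefficients. {\it Amer. Math. Soc. Transl.}, ser. 2, {\bf 234} (2014),
323--336. arXiv:1303.4263.

[2] A.E. Mironov. Self-adjoint commuting ordinary differential operators. {\it Invent.
Math.}, {\bf 197}:2 (2014), 417--431. Preprint version: arXiv:1107.3356.

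[3] A.E. Mironov. Periodic and rapid decay rank two self-adjoint commuting differential
operators. arXiv:1302.5735.

[4] J.L. Burchnall, T.W. Chaundy. Commutative ordinary differential operators. {\it Proc.
London Math. Soc.}, ser. 2, {\bf 21} (1923), 420--440.

[5] J. Dixmier. Sur les alg\`ebres de Weyl. {\it Bull. Soc. Math. France}, {\bf 96} (1968),
209--242.

[6] I.M. Krichever. Commutative rings of ordinary linear differential operators. {\it
Functional Anal. Appl.}, {\bf 12}:3 (1978), 175--185.

[7] I.M. Krichever, S.P. Novikov. Holomorphic bundles over algebraic curves and non-linear
equations. {\it Russian Math. Surveys}, {\bf 35}:6 (1980), 53--79.

[8] O.I. Mokhov. Commuting differential operators of rank 3, and nonlinear differential
equations. {\it Math. USSR, Izvestiya}, {\bf 35}:3 (1990), 629--655.

[9] O.I. Mokhov. On commutative subalgebras of the Weyl algebra that are related to
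commuting operators of arbitrary rank and genus. arXiv:1201.5979.

[10] V.S. Oganesyan. Alternative proof of Mironov's results on commuting self-adjoint
operators of rank 2. {\it Sibirsk. Mat. Zh.}, {\bf 59}:1 (2018), 130--135.

[11] A.E. Mironov, A.B. Zheglov. Commuting ordinary differential operators with polynomial
coefficients and automorphisms of the first Weyl algebra. arXiv:1503.00485.

\bigskip

\begin{center}
{\large \bf {Abstract}}
\end{center}

\medskip

We give a short, self-contained proof of Mokhov's theorem on commuting ordinary differential
operators with polynomial coefficients of arbitrary genus and arbitrary rank. Both the
commutativity and the hyperelliptic relation follow from one identity for the square of a
second-order operator, and the second operator of the pair is given explicitly by a
three-term recurrence. We also show that in every genus the spectral curve is nonsingular
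for generic values of the parameters.

\end{document}
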